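# A polynomial cylinder and the bar–cobar model structure on curved coalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Grignou proved that the coalgebras over a curved conilpotent cooperad carry a model structure left-induced along the cobar functor of any twisting morphism. We give a short, elementary proof in the same generality. It rests on a functorial cylinder, given by a closed formula as a truncated dual of the polynomial forms on the interval. The symmetric and nonsymmetric cases are treated together.

## 1. Introduction

We work over a field $k$, in either of two settings:

- **(S)** symmetric operads and cooperads, with $\operatorname{char}k=0$;
- **(N)** nonsymmetric operads and cooperads, with $k$ arbitrary.

Complexes are unbounded, operations of arity zero are allowed, and nothing is assumed finite-dimensional. In both settings the algebras over a dg operad carry Hinich's model structure [Hi1]. Its weak equivalences are the quasi-isomorphisms and its fibrations are the surjections.

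**Theorem** (Le Grignou [LG, Theorem 10]). *Let $P$ be a dg operad, $C$ a curved conilpotent cooperad, and $\alpha\colon C\to P$ a twisting morphism. The category of $C$-coalgebras has a model structure in which $f$ is a cofibration, respectively a weak equivalence, if and only if $\Omega_\alpha f$ is one. The adjunction $\Omega_\alpha\dashv B_\alpha$ is a Quillen adjunction. If $P\neq0$, the structure is cofibrantly generated and its cofibrations are the injections.*

### Previous proofs

Model structures of this kind were constructed by Hinich [Hi2] for cocommutative coalgebras, by Lefèvre-Hasegawa [LH] for coassociative coalgebras, and by Positselski [Po] for curved coassociative coalgebras. Vallette [Va] treated Koszul twisting morphisms for augmented operads. Using his theorem, Drummond-Cole and Hirsh [DH] treated arbitrary twisting morphisms from uncurved weight-graded cooperads to augmented operads.

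To my knowledge, the simplest proof of the full theorem is still the one in [LG]. It has four ingredients.

1. Local presentability, proved through the existence and compactness of finite-dimensional subcoalgebras.
2. The left-transfer theorem of [BHKKRS, HKRS].
3. The fact that filtered quasi-isomorphisms are weak equivalences, proved with the operadic Künneth formula and the comparison theorem for filtered complexes.
4. A cylinder. In case (S) one chooses a cylinder $R$ for $\Omega_\alpha X$ and forms the pullback $B_\alpha R\times_{B_\alpha\Omega_\alpha X}X$. One identifies this pullback with a maximal graded subcoalgebra, shows that an auxiliary coderivation preserves it, and analyses it through two successive filtrations. Case (N) uses a different cylinder.

The later work [LR] on quasi-planar cooperads uses the same pullback cylinder.

### What is new

The contribution of this paper is a proof that uses none of these four ingredients. We construct the cylinder directly:
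$$
\operatorname{Cyl}X=\bigoplus_{n\ge0}\,(X/F_{n-1}X)\otimes A_n^* .
$$
Here $A_n$ is the space of polynomial forms of length $n$ in $t$ and $dt$, and $F$ is a natural exhaustive filtration of $X$.

Evaluation at $t=1$ is an infinite sum of elements of the spaces $A_n^*$, so the untruncated tensor product lacks the second end of a cylinder. The truncation makes this sum finite on each $x\in X$. The two ends are then joined by a tautological polynomial homotopy, so no homology of $\operatorname{Cyl}X$ or of its cobar construction has to be computed. The cylinder depends on neither $P$ nor $\alpha$.

Beyond what is needed to state the theorem, we use only the special adjoint functor theorem and the small object argument, the latter in the form of the textbook recognition theorem for model categories.

**Credit for ideas.** The truncation is a coalgebraic counterpart of the finite-dimensional subalgebras $R[t,dt]_\epsilon\subset R[t,dt]$ that Manetti [Ma, §1] introduced for finite-dimensional nilpotent commutative dg algebras. Corollary 5 is the dual of Quillen's path object argument. Lemma 6 is Bousfield's cardinality argument [Bo]. Lemma 2 is the usual cell attachment argument, also used in [LG].

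## 2. Conventions

We use the definitions of [LG]. Gradings are homological, subspaces are graded, and the Koszul sign rule applies throughout.

For a collection $M=(M(r))_{r\ge0}$ and a graded vector space $V$, put
$$
M[V]=\bigoplus_{r\ge0}M(r)\otimes_{\mathbb S_r}V^{\otimes r},
$$
omitting $\mathbb S_r$ in case (N). The functor $M[-]$ preserves injections and directed unions. For subspaces $U,U'\subset V$ we have
$$
M[U]\cap M[U']=M[U\cap U'].\tag{1}
$$
To see this, apply $M[-]$ to a projection of $V$ onto $U$ that maps $U'$ into $U\cap U'$.

**The cooperad.** The cooperad $C=k1\oplus\bar C$ has a coderivation $d$ and a curvature $\theta\colon C(1)\to k$. Both vanish on $1$, as does $\alpha$. By conilpotence, $C$ is the union of its coradical filtration
$$
0=C_{-1}\subset C_0=k1\subset C_1\subset\cdots,
$$
where $C_m$ consists of the elements whose iterated decompositions involve only trees with at most $m$ vertices. Removing a nonempty bottom part of a tree leaves smaller trees, so
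$$
\Delta_C(c)-1\circ c\in\bar C\circ C_{m-1}\qquad(c\in C_m).\tag{2}
$$

**Coalgebras.** A *coalgebra* is a graded vector space $X$ with a coassociative counital map $\Delta\colon X\to C[X]$ and a map $d$ of degree $-1$ such that
$$
\Delta d=d\Delta,\qquad d^2=\theta[X]\,\Delta .
$$
Here $d$ acts on $C[X]$ by the Leibniz rule. The map $\Delta$ is injective by counitality. Write $\Delta x=1\otimes x+\bar\Delta x$, with $\bar\Delta x\in\bar C[X]$. Then
$$
\bar\Delta d=d\bar\Delta,\qquad d^2=\theta[X]\,\bar\Delta.\tag{3}
$$

Colimits of coalgebras exist and are computed in graded vector spaces, since $\Delta$, $d$ and their identities pass to the colimit. Sums of subcoalgebras are subcoalgebras, and so are finite intersections, by (1).

**The cobar construction.** The algebra $\Omega X=\Omega_\alpha X$ is the free graded $P$-algebra $P[X]$, with differential given on generators by
$$
Dx=dx-\alpha[X]\,\Delta x=dx-\alpha[X]\,\bar\Delta x.\tag{4}
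$$
The functor $\Omega$ is left adjoint to $B_\alpha$, so it preserves colimits. A morphism $f$ of coalgebras is a *weak equivalence* if $\Omega f$ is a quasi-isomorphism.

A *cell extension* of a $P$-algebra is obtained by successively adjoining free generators whose differentials are cycles already present. The cofibrations of $P$-algebras are the retracts of cell extensions [Hi1].

## 3. A filtration

For a coalgebra $X$, set $F_{-1}X=F_0X=0$ and define recursively
$$
F_{n+1}X=\{x\in X:\ dx\in F_nX,\ \ \bar\Delta x\in\bar C[X]_{\le n}\}\qquad(n\ge0).
$$
Here $M[X]_{\le n}$ denotes the span of the tensors $m\otimes x_1\otimes\dots\otimes x_r$ with $r\ge0$ and $x_i\in F_{a_i}X$, where $a_i\ge0$ and $\sum a_i\le n$.

By induction, the $F_nX$ form an increasing sequence of subcoalgebras, preserved by all morphisms. They satisfy
$$
\Delta(F_nX)\subset C[X]_{\le n}.\tag{5}
$$

**Lemma 1.** *We have $X=\bigcup_nF_nX$.*

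*Proof.* Let $F$ be the union. Since $\bar\Delta x$ is a finite sum of tensors,
$$
dx\in F\ \text{ and }\ \bar\Delta x\in\bar C[F]\quad\Longrightarrow\quad x\in F.\tag{6}
$$
The first hypothesis is redundant. Indeed, if $\bar\Delta x\in\bar C[F]$, then (3) gives $d(dx)\in F$ and $\bar\Delta(dx)\in\bar C[F]$, so $dx\in F$ by (6).

Now let $X_m=\Delta^{-1}(C_m[X])$. These subspaces exhaust $X$, and $X_{-1}=0$. For $x\in X_m$, coassociativity, (2) and (1) give
$$
\bar C[\Delta]\,\bar\Delta x\ \in\ \bar C[\Delta X]\cap\bar C\big[C_{m-1}[X]\big]=\bar C[\Delta X_{m-1}].
$$
Since $\bar C[\Delta]$ is injective, $\bar\Delta x\in\bar C[X_{m-1}]$. Hence $X_m\subset F$ by induction on $m$. ∎

**Lemma 2.** *Suppose $P\ne0$. A morphism $f\colon X\to Y$ is injective if and only if $\Omega f$ is a cofibration.*

*Proof.* Suppose $X\subset Y$, and put $Y_n=X+F_nY$. By (4), $D(Y_{n+1})\subset\Omega Y_n$. So $\Omega Y_n\to\Omega Y_{n+1}$ is a cell extension, with generators a basis of a complement of $Y_n$ in $Y_{n+1}$. By Lemma 1, $\Omega f$ is the composite of these extensions.

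Conversely, a cell extension is injective, because sending the new generators to zero defines a retraction of graded algebras. So all cofibrations are injective. As $P\neq0$, the natural map $X\to P[X]$ is injective, and $f$ is a restriction of $\Omega f$. ∎

## 4. The cylinder

### Polynomial homotopies

Let $A$ be the free unital dg algebra on $t$ and $dt$, where $|t|=0$. We take it graded commutative in case (S) and associative in case (N). Let $\mathrm{ev}_0,\mathrm{ev}_1\colon A\to k$ be the dg algebra maps sending $t$ to $0$ and to $1$.

Word length splits $A$ into finite-dimensional complexes $A_n$, with $A_0=k$. For $n\ge1$, the complex $A_n$ is contractible. In case (S) this holds because $d(t^n)=nt^{n-1}dt$, and in case (N) because $A_n=A_1^{\otimes n}$. Since $\mathrm{ev}_0$ and $\mathrm{ev}_1$ agree on $A_0$, they are chain homotopic.

Multiplying coefficients in order gives a map
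$$
\mu\colon M[V\otimes A]\to M[V]\otimes A,
$$
natural in $M$ and $V$. In particular, if $R$ is a dg $P$-algebra, so is $R\otimes A$.

For coalgebras $X$ and $Y$, a *polynomial homotopy* is a linear map $h\colon X\to Y\otimes A$ of degree zero such that
$$
dh=hd,\qquad(\Delta\otimes\mathrm{id})\,h=\mu\,C[h]\,\Delta.\tag{7}
$$
Its *ends* $h_j=(\mathrm{id}\otimes\mathrm{ev}_j)h$, for $j=0,1$, are morphisms of coalgebras.

**Lemma 3.** *The maps $\Omega h_0$ and $\Omega h_1$ agree on homology.*

*Proof.* Extend $h$ to the map of graded $P$-algebras $\tilde h=\mu\,P[h]\colon\Omega X\to\Omega Y\otimes A$. For $x\in X$, equations (4) and (7) and the naturality of $\mu$ give
$$
\tilde hDx=h\,dx-(\alpha[Y]\otimes\mathrm{id})\,\mu\,C[h]\,\Delta x
=d\,hx-(\alpha[Y]\Delta\otimes\mathrm{id})\,hx .
$$
The right side is the differential of $hx$ in $\Omega Y\otimes A$. So $\tilde h$ is a chain map, and the two maps $\Omega h_j=(\mathrm{id}\otimes\mathrm{ev}_j)\tilde h$ are chain homotopic. ∎

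### The construction

Let $Q=\bigoplus_nQ_n$, with $Q_n=A_n^*$, be the counital dg coalgebra dual to $A$. It is cocommutative in case (S). Write $\Delta^{(r)}\colon Q\to Q^{\otimes r}$ for its iterated coproduct, so that $\Delta^{(0)}$ is the counit and $\Delta^{(1)}=\mathrm{id}$.

Let $e_n\in Q_n\otimes A_n$ be the canonical element, of degree zero. Duality between $Q$ and $A$ says exactly that
$$
de_n=0,\qquad(\Delta^{(r)}\otimes\mathrm{id})\,e_n=\sum_{n_1+\dots+n_r=n}e_{n_1}\cdots e_{n_r}.\tag{8}
$$
The product on the right concatenates the $Q$-factors and multiplies the $A$-factors.

For a coalgebra $X$, give $X\otimes Q$ the tensor product coalgebra structure. The map $d$ acts by the Leibniz rule. If $\Delta x=\sum c\otimes x_1\otimes\dots\otimes x_r$ and $\Delta^{(r)}q=\sum q_1\otimes\dots\otimes q_r$, then
$$
\Delta(x\otimes q)=\sum\pm\,c\otimes(x_1\otimes q_1)\otimes\dots\otimes(x_r\otimes q_r).\tag{9}
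$$
Coassociativity, counitality and compatibility with $d$ are inherited from the two factors. The curvature identity holds because $d^2(x\otimes q)=d^2x\otimes q$ and $\theta$ sees only the terms with $r=1$.

**Proposition 4.** *The quotient*
$$
\operatorname{Cyl}X=(X\otimes Q)/N,\qquad N=\bigoplus_{n\ge1}F_{n-1}X\otimes Q_n,
$$
*is a coalgebra. The fold map of $X$ factors naturally as*
$$
X\oplus X\xrightarrow{\ (i_0,i_1)\ }\operatorname{Cyl}X\xrightarrow{\ \pi\ }X,
$$
*where $(i_0,i_1)$ is injective and $i_0,i_1$ are the ends of a polynomial homotopy.*

*Proof.* The subspace $N$ is stable under $d$. Let $x\in F_{n-1}X$ and $q\in Q_n$. By (5), we can write (9) so that in each term $x_i\in F_{a_i}X$ and $q_i\in Q_{b_i}$, with
$$
\sum a_i\le n-1<n=\sum b_i .
$$
Then $a_i<b_i$ for some $i$, and the corresponding factor $x_i\otimes q_i$ lies in $N$. So $\Delta$ descends to the quotient, which is therefore a coalgebra. The counit of $Q$ vanishes on $Q_n$ for $n\ge1$, so it induces a morphism $\pi\colon\operatorname{Cyl}X\to X$.

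Define
$$
h\colon X\to\operatorname{Cyl}X\otimes A,\qquad h(x)=\sum_{n\ge0}[x\otimes e_n].
$$
This sum is finite: by Lemma 1, $x$ lies in some $F_mX$, and then the terms with $n>m$ vanish. The first identity of (8) gives $dh=hd$. By (9) and the second identity of (8),
$$
(\Delta\otimes\mathrm{id})\,h(x)
=\sum\ \sum_{n_1,\dots,n_r}\mu\big(c\otimes[x_1\otimes e_{n_1}]\otimes\dots\otimes[x_r\otimes e_{n_r}]\big)
=\mu\,C[h]\,\Delta x .
$$
So $h$ is a polynomial homotopy.

Let $\tau_n\in Q_n$ be the restriction of $\mathrm{ev}_1$ to $A_n$, which is nonzero. The ends of $h$ are
$$
i_0(x)=[x\otimes\tau_0],\qquad i_1(x)=\sum_{n\ge0}[x\otimes\tau_n].
$$
Thus $\pi i_0=\pi i_1=\mathrm{id}$. Since $F_0X=0$, the first two summands of $\operatorname{Cyl}X$ are $X\otimes Q_0$ and $X\otimes Q_1$. The components of $i_0(x)+i_1(y)$ in them are $(x+y)\otimes\tau_0$ and $y\otimes\tau_1$. Hence $(i_0,i_1)$ is injective. ∎

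**Corollary 5.** *A morphism $p\colon X\to Y$ with the right lifting property against all injections is a weak equivalence.*

*Proof.* Lifting against $0\to Y$ gives $s\colon Y\to X$ with $ps=\mathrm{id}$. The commutative square
$$
\begin{array}{ccc}
X\oplus X&\xrightarrow{\ (\mathrm{id},\,sp)\ }&X\\
{\scriptstyle(i_0,i_1)}\big\downarrow&&\big\downarrow{\scriptstyle p}\\
\operatorname{Cyl}X&\xrightarrow{\quad p\pi\quad}&Y
\end{array}
$$
has a lift $g$, so $gi_0=\mathrm{id}$ and $gi_1=sp$. By Lemma 3, $\Omega i_0$ and $\Omega i_1$ agree on homology. Hence $\Omega(sp)$ induces the identity on homology, and $H(\Omega s)$ is inverse to $H(\Omega p)$. ∎

## 5. Proof of the theorem

Fix an infinite cardinal $\kappa\ge\dim\bigoplus_rP(r)$. Call a coalgebra *$\kappa$-small* if its dimension is at most $\kappa$. If $U$ is $\kappa$-small, then $\dim\Omega U\le\kappa$.

Any set of at most $\kappa$ elements of a coalgebra $Y$ lies in a $\kappa$-small subcoalgebra. To construct it, adjoin for each element $y$ its homogeneous components, the element $dy$, and the finitely many elements of $Y$ in an expression for $\Delta y$. Repeat countably often and take the span. It follows that any set of at most $\kappa$ elements of $\Omega Y$ lies in $\Omega U$ for some $\kappa$-small $U\subset Y$.

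**Limits.** The category of coalgebras is cocomplete, and representatives of the $\kappa$-small coalgebras form a generating set. Epimorphisms are surjective, since cokernel pairs are computed in vector spaces. So each object has only a set of quotients. By the dual of the special adjoint functor theorem [ML, V.8], a locally small category with these three properties is complete.

If $P=0$, every map is a cofibration and a weak equivalence, and the theorem holds with the isomorphisms as fibrations. From now on assume $P\neq0$.

**Generators.** Let $I$ be a set of representatives of the injections between $\kappa$-small coalgebras. Let $J\subset I$ consist of the weak equivalences in $I$. For a set $K$ of maps, write:

- $K$-cell for the transfinite composites of pushouts of maps in $K$;
- $K$-cof for the retracts of maps in $K$-cell;
- $K$-inj for the maps with the right lifting property against $K$.

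**Lemma 6.** *The class $I$-cell consists of the injections, and $J$-cell consists of the injective weak equivalences.*

*Proof.* Maps in $I$-cell are injective, because colimits are computed in vector spaces. The functor $\Omega$ preserves colimits and, by Lemma 2, sends $J$ to acyclic cofibrations. So maps in $J$-cell are injective weak equivalences.

Conversely, let $X\subsetneq Y$ be a subcoalgebra. Choose a $\kappa$-small $U\subset Y$ not contained in $X$. Then $X\to X+U$ is a pushout of $U\cap X\to U$, which is isomorphic to a map in $I$. Iterating, and taking unions at limit ordinals, shows that $X\to Y$ is in $I$-cell.

Now suppose that $X\to Y$ is also a weak equivalence. We show that $U$ can be chosen so that $U\cap X\to U$ is one too. By (1), the complex
$$
L(U)=\Omega U/\Omega(U\cap X)
$$
is the image of $\Omega U$ in the acyclic complex $\Omega Y/\Omega X$. Start with any $\kappa$-small $U_0\not\subset X$. Given $U_n$, the cycles of $L(U_n)$ have a basis of at most $\kappa$ elements, each of which bounds in $\Omega Y/\Omega X$. So they all bound in $L(U_{n+1})$ for some $\kappa$-small $U_{n+1}\supset U_n$. Then $U=\bigcup_nU_n$ is $\kappa$-small, and $L(U)=\bigcup_nL(U_n)$ is acyclic, as required.

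Iterate as before. At each stage $X'$, the map $X\to X'$ is in $J$-cell, so $X'\to Y$ is again a weak equivalence by two-out-of-three. The process therefore continues until it reaches $Y$. ∎

**Conclusion.** The recognition theorem [Ho, Theorem 2.1.19 and Corollary 2.1.15] reads as follows. In a complete and cocomplete category, let $W$ be a class of maps that contains the identities, satisfies two-out-of-three and is closed under retracts. Let $I$ and $J$ be sets of maps whose domains are small relative to $I$-cell and $J$-cell respectively. Suppose that
$$
J\text{-cell}\ \subset\ W\cap I\text{-cof}\ \subset\ J\text{-cof},
\qquad
I\text{-inj}\ \subset\ W\cap J\text{-inj}.
$$
Then $I$ and $J$ generate a model structure with weak equivalences $W$ and cofibrations $I$-cof.

We take for $W$ our weak equivalences, which inherit the required closure properties from quasi-isomorphisms. The other hypotheses hold for the following reasons.

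- A map from a $\kappa$-small coalgebra into the union of a chain of cofinality greater than $\kappa$ lands in one term of the chain. This gives smallness.
- Retracts of injections are injective. So by Lemma 6, $I$-cof is the class of injections, and $J\text{-cell}=W\cap I\text{-cof}$.
- We have $I\text{-inj}\subset J\text{-inj}$ because $J\subset I$.
- A map in $I$-inj lifts against all of $I$-cell, that is, against all injections. It lies in $W$ by Corollary 5.

We obtain a cofibrantly generated model structure with weak equivalences $W$ and the injections as cofibrations. By Lemma 2, the injections are exactly the maps that $\Omega$ sends to cofibrations. Thus the structure is left-induced. In particular, $\Omega$ preserves cofibrations and acyclic cofibrations, so $\Omega_\alpha\dashv B_\alpha$ is a Quillen adjunction. ∎

**Remark.** The proof did not need $\pi$ to be a weak equivalence, but it is one. Let $\sigma\colon A\to A\otimes A$ be the dg algebra map with $\sigma(t)=t\otimes t$. Define $\rho\colon Q_n\to Q_n\otimes A_n$ by $(\rho\otimes\mathrm{id})e_n=(\mathrm{id}\otimes\sigma)e_n$. Applying $\sigma$ to (8) shows that $\mathrm{id}\otimes\rho$ is a polynomial homotopy on $X\otimes Q$. It maps $N$ into $N\otimes A$, so it descends to $\operatorname{Cyl}X$, where its ends are $i_0\pi$ and the identity. By Lemma 3, $\pi$ is a weak equivalence. So $\operatorname{Cyl}$ is a functorial cylinder object for all twisting morphisms $\alpha$ at once.
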